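\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ii}{\mathrm i}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step (#1)}\ }
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Uniqueness for the heat equation with stable noise]{Uniqueness in law for the heat equation driven by stable jump noise below the duality threshold}
\author{Claude}
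\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of $\partial_tu=\Delta u+u^\beta\dot L$ on $\R^d$, where $\dot L$ is an $\alpha$-stable space-time white noise without negative jumps. Mytnik constructed martingale solutions in 2002 and left their uniqueness open for $\alpha\beta\ne1$. Laplace duality is available only for $\alpha\beta\ge1$. We prove uniqueness in law for $\alpha\beta<1$ whenever $(d+2)(3\beta-1)>d\alpha\beta(1+\beta)$. In every dimension this includes exponents below both the duality threshold and the Yamada--Watanabe scaling threshold. On the line, together with the known case $\alpha\beta\ge1$, it settles the problem for all $\alpha\in(1,2)$ and $\beta\in[\frac12,1)$. The proof rests on a minimum principle for complex generating functions. Combined with Harnack's inequality, it gives a $C^{1,\lambda}$ estimate for the Kolmogorov equation which does not depend on the number of variables.
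\end{abstract}

\maketitle

\section{Introduction}

This paper concerns uniqueness for a parabolic equation with multiplicative jump noise whose coefficient is neither Lipschitz nor bounded away from zero. Let $\dot L$ be a space-time white noise which is stable of index $\alpha\in(1,2)$ and has no negative jumps. The example to keep in mind is
\begin{equation}\label{eq:sqrt}
\partial_tu=\partial_x^2u+\sqrt u\,\dot L,\qquad u\ge0,\qquad t>0,\ x\in\R .
\end{equation}
It follows from Theorem \ref{th:main} that, for every $\alpha$ and every finite initial measure, all martingale solutions of \eqref{eq:sqrt} have the same law. The theorem applies more generally to
\begin{equation}\label{eq:main}
\partial_tu=\Delta u+u^\beta\dot L,\qquad u\ge0,\qquad u(0)=\mu,\qquad x\in\R^d .
\end{equation}

Brze\'zniak, Hausenblas and Razafimandimby \cite{BHR} constructed martingale solutions of jump-driven reaction diffusion equations with a merely continuous noise coefficient. Their model coefficient behaves like a square root at the origin. They formulate the notion of uniqueness in law, but a compactness method cannot decide whether it holds. For \eqref{eq:main}, existence is due to Mytnik \cite{M02}. He proved uniqueness when $\alpha\beta=1$, where $u$ is the density of a superprocess, and left the other exponents open \cite[Remark 5.9]{M02}.

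Two methods have been applied to this problem. The first is Laplace duality, used in \cite{M98} for Gaussian noise and $\beta>\frac12$. Maitra \cite{Ma} extended it to \eqref{eq:main} with $d=1$ and $1/\alpha<\beta<1$. As he points out, it does not cover $\alpha\beta<1$. In that range the jump rate $u^{\alpha\beta}$ is concave, and the dual process would have to jump at negative rates. Equation \eqref{eq:sqrt} is of this kind for every $\alpha$.

The second method is pathwise. Yang and Zhou \cite{YZ} obtained pathwise uniqueness in $d=1$ for a range of exponents satisfying $\beta>2(\alpha-1)/(2-\alpha)^2$. The case $\alpha\beta=1$ is studied further in \cite{Thr}. Scaling associates with arguments of Yamada--Watanabe type the exponent
\begin{equation}\label{eq:sc}
\beta_{\rm sc}=\Big(1+\frac d2\Big)\Big(1-\frac1\alpha\Big).
\end{equation}
For $d=1$ and $\alpha=2$ this is the exponent $\frac34$ of \cite{MP}, below which uniqueness fails for signed solutions \cite{MMP}. For Gaussian noise, weak uniqueness has recently been proved for nondegenerate H\"older coefficients \cite{Han}, and degenerate concave coefficients are treated in \cite{Conc}. For \eqref{eq:main} we know of no earlier uniqueness result with $\beta<\min\{1/\alpha,\beta_{\rm sc}\}$.

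As in the Stroock--Varadhan theory, we deduce uniqueness from estimates for a backward Kolmogorov equation. There are three ingredients.

Firstly, we let the argument of the generating function of an approximating particle system be complex. The dual rates have the wrong sign on the real axis. They have the right sign on the boundary of a convex region with a corner of half-angle $\pi/(\alpha+\alpha\beta)$. The real part of a holomorphic function attains its minimum on the boundary, so this is enough for a minimum principle.

Secondly, after a suitable killing, the Kolmogorov equation has one explicit solution. Harnack's inequality transfers its regularity to neighbouring solutions. This gives a $C^s$ bound in the total variation distance for $1<s<(\alpha+\alpha\beta)/2$, uniformly in all approximation parameters.

Thirdly, a coupling of four configurations converts this bound into a bound for the nonlocal part of the generator. The latter is good enough to apply It\^o's formula along an arbitrary martingale solution.

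Some of the tools have precedents. Complex test functions appear in Mytnik's duality for mutually catalytic branching \cite{M98b}, and the opening of a wedge determines a critical moment in \cite{BDE}. Complex-analytic properties of generating functions that are preserved by a particle system are central to \cite{BBL}. Our coupling is built from the usual monotone coupling, see \cite{DL} for a continuous-state version.

We do not solve Mytnik's problem for all exponents. For $\alpha\beta<1$ it remains open when Assumption \ref{ass:2} fails, in particular for small $\beta$. We also do not treat nonlinear reaction terms.

Sections \ref{s:ass} and \ref{s:main} contain the assumptions and the main theorem. Section \ref{s:aux} states the auxiliary regularity theorem. Sections \ref{s:app1} and \ref{s:app2} describe the consequences on the line and in higher dimensions. After some preliminaries in Section \ref{s:prel}, the two theorems are proved in Sections \ref{s:pfaux} and \ref{s:pfmain}. Two facts from complex analysis are proved in the appendices.

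\begin{notation}
$M_F$ is the space of finite Borel measures on $\R^d$ with the weak topology, and $|\mu|$ is the total mass of $\mu\in M_F$. We write $P_t=e^{t\Delta}$. For $\ell\in(0,1]$ let $\Lambda=\ell\mathbb Z^d$, let $\Delta_\ell f(i)=\ell^{-2}\sum_{j\sim i}(f(j)-f(i))$, and let $P^\ell_t(i,j)$ be the transition function generated by $\Delta_\ell$. The set of finite configurations $n:\Lambda\to\{0,1,\dots\}$ is $\mathcal N$. We put $|n|=\sum_in_i$ and $\zeta^n=\prod_i\zeta_i^{n_i}$, and $e_i$ is a single particle at $i$. For $w\in\mathcal N$ we put $\nabla_wf(n)=f(n+w)-f(n)$ and $\nabla_i=\nabla_{e_i}$. The imaginary unit is $\ii$, and complex powers are principal.
\end{notation}

\section{Assumptions and Hypotheses}\label{s:ass}

\begin{assumption}\label{ass:1}
We have $d\ge1$, $1<\alpha<\min\{2,1+2/d\}$ and $0<\beta<1/\alpha$.
\end{assumption}

Throughout,
\[
p=\alpha\beta\in(0,1),\qquad\gamma=\alpha-1,\qquad \nu(dz)=\frac{\alpha\gamma}{\Gamma(2-\alpha)}z^{-1-\alpha}\,dz\quad(z>0),
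\]
and
\[
s_c=\frac{(d+2)(\alpha-p)}{d+2-dp},\qquad\sigma=\frac{d+2-dp}{2-d\gamma}.
\]
A direct computation gives
\begin{equation}\label{eq:exp}
\sigma(\alpha-s_c)=p .
\end{equation}

\begin{assumption}\label{ass:2}
At least one of the following inequalities holds:
\begin{equation}\label{eq:cond}
(d+2)(3\beta-1)>d\alpha\beta(1+\beta),\qquad\qquad\beta>\beta_{\rm sc}.
\end{equation}
\end{assumption}

The first inequality is equivalent to $s_c<(\alpha+p)/2$ and the second to $s_c<1$. We distinguish two cases.
\begin{enumerate}[(A)]
\item If $s_c<1$, we put $s=1$ and $\iota=0$.
\item If $s_c\ge1$, then $\alpha+p>2$. We fix $s\in(s_c,(\alpha+p)/2)$ and put $\iota=1$ and $\vt=\pi/(\alpha+p)$. Thus $\pi/3<\vt<\pi/2$ and $s\vt<\pi/2$.
\end{enumerate}
Case (B) is the substance of the paper. Case (A) needs no complex analysis and is included because it costs only a few lines. In both cases we put $\lambda=s-1$ and fix $\lambda'$ so that
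\begin{equation}\label{eq:lam}
0\le\lambda<\min\{\gamma,p\},\qquad\gamma<\lambda'<\min\{1,2/d\}.
\end{equation}

\section{Martingale Solutions and the Main Result}\label{s:main}

\begin{definition}\label{def:sol}
A martingale solution of \eqref{eq:main} with initial measure $\mu\in M_F$ is a system $(\Omega,\mathcal F,\mathbb F,\mathbb P,\eta,X,u)$ with the following properties.
\begin{enumerate}[(i)]
\item $(\Omega,\mathcal F,\mathbb F,\mathbb P)$ is a filtered probability space satisfying the usual conditions. On it, $\eta$ is a time homogeneous Poisson random measure on $\R^d\times(0,\infty)$ with intensity $dx\,\nu(dz)$. Its compensated version is $\tilde\eta$.
\item $X$ is an adapted c\`adl\`ag $M_F$-valued process, $u\ge0$ is a predictable random field, and $X_t(dx)=u(t,x)\,dx$ for $dt\otimes\mathbb P$-almost all $(t,\omega)$.
\item For every $\phi\in C_c^\infty(\R^d)$, almost surely for all $t\ge0$,
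\[
\langle X_t,\phi\rangle=\langle\mu,\phi\rangle+\int_0^t\langle X_r,\Delta\phi\rangle\,dr+\int_0^t\!\!\iint u(r,x)^\beta\phi(x)z\,\tilde\eta(dx,dz,dr).
\]
\end{enumerate}
\end{definition}

The stochastic integral is a local martingale, because $\int_0^t\int u^p|\phi|^\alpha\,dx\,dr<\infty$ by (ii). By \cite[Theorem 1.5]{M02}, a solution exists for every $\mu\in M_F$ if $1<\alpha<\min\{2,1+2/d\}$ and $0<\alpha\beta<1+2/d$. The factor $\frac12$ in front of the Laplacian there is removed by scaling.

\begin{theorem}\label{th:main}
Let Assumptions \ref{ass:1} and \ref{ass:2} hold and let $\mu\in M_F$. Then the law of $X$ on $\mathbb D(\R_+;M_F)$ is the same for all martingale solutions of \eqref{eq:main} with initial measure $\mu$. In every martingale solution, $X$ is a Markov process with respect to $\mathbb F$.
\end{theorem}

No moment, regularity or support condition is imposed on the solutions beyond Definition \ref{def:sol}.

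\section{An auxiliary regularity result}\label{s:aux}

Fix $T>0$ and a nonnegative $\psi\in C_c^\infty(\R^d)$. The approximating system has three parameters: a density cutoff $\delta\in(0,1]$, a mesh $\ell\in(0,1]$, and a number $N$ of particles per unit mass. Put
\[
a_\delta(y)=(y+\delta)^p-\delta^p,\qquad A(k)=N^\alpha\ell^d\,a_\delta\Big(\frac{k}{N\ell^d}\Big),\qquad n_*=\delta N\ell^d .
\]
The function $A$ is a positive multiple of $(k+n_*)^p-n_*^p$. In particular $A(0)=0$, $|A''|$ is decreasing, and on $[0,\infty)$
\begin{equation}\label{eq:A}
0<A'\le N^\gamma\delta^{p-1},\qquad 0<-A''\le A'/n_* .
\end{equation}
Write $(1-\zeta)^\alpha=\sum_{k\ge0}b_k\zeta^k$. Then $b_0=1$, $b_1=-\alpha$, $\sum b_k=\sum kb_k=0$, and
\begin{equation}\label{eq:b}
0<b_k=\frac{\alpha\gamma\,\Gamma(k-\alpha)}{\Gamma(2-\alpha)\,k!}\le Ck^{-1-\alpha},\qquad k\ge2 .
\end{equation}
Let $\B_if(n)=\sum_kb_kf(n+ke_i)$ and
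\[
\G^0f(n)=\sum_in_i\ell^{-2}\sum_{j\sim i}\big[f(n-e_i+e_j)-f(n)\big]+\sum_iA(n_i)\,\B_if(n-e_i).
\]
Thus the particles perform independent random walks, and at rate $b_kA(n_i)$ one particle at $i$ is replaced by $k\ne1$ particles. The total rate is at most a constant times $|n|$, and the branching is critical. Hence the chain $(n_t)$ does not explode, $|n_t|$ is a martingale, and Dynkin's formula holds for bounded functions.

Next we add a killing. Let
\[
\Xi(\zeta)=\frac{(1-\zeta)^\alpha}{\zeta},\qquad\psi_t=P^\ell_{T-t}\psi,\qquad q_t(i)=\iota\,\Xi\Big(1-\frac{\psi_t(i)}N\Big),
\]
and put $V_t(n)=\sum_iq_t(i)A(n_i)$ and $\G_t=\G^0-V_t$. We always assume $N\ge2\|\psi\|_\infty$, so that $0\le N^\alpha q_t(i)\le2\psi_t(i)^\alpha$. For $\theta$ near $1$ define
\[
F^\theta_t(n)=\E\Big[e^{-\int_t^TV_r(n_r)\,dr}\,(1-\theta\psi/N)^{n_T}\ \Big|\ n_t=n\Big].
\]
This is the bounded solution of $\partial_tF+\G_tF=0$ with terminal value $(1-\theta\psi/N)^n$.

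Constants $C$ may depend on $d,\alpha,\beta,s,\lambda',T,\psi$, but not on $\delta,\ell,N$. Constants $C_\delta$ may also depend on $\delta$.

\begin{theorem}\label{th:aux}
Let Assumptions \ref{ass:1} and \ref{ass:2} hold, let $\theta\in[\frac34,\frac54]$ and write $F=F^\theta$. If $N\ge N_0(\delta)$, then for all $t\in[0,T]$, $n,w\in\mathcal N$ and $i,j\in\Lambda$,
\begin{align}
N|\nabla_iF_t(n)|&\le C\psi_t(i),\label{e1}\\
N|\nabla_w\nabla_iF_t(n)|&\le C(|w|/N)^\lambda,\label{e2}\\
N|\nabla_w\nabla_iF_t(n)|&\le C\delta^{\sigma(\lambda-\lambda')}(|w|/N)^{\lambda'},\label{e3}\\
N|F_t(n+e_i)-F_t(n+e_j)|&\le C_\delta|i-j|^{2/3}.\label{e4}
\end{align}
\end{theorem}

The key estimate is \eqref{e2}. It says that the derivative of $F$ in the mass variable is H\"older continuous, uniformly as the cutoff $\delta$ is removed.

\section{Application I: The equation on the line}\label{s:app1}

\begin{corollary}
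Let $d=1$, $1<\alpha<2$ and $\frac12\le\beta<1$. Then \eqref{eq:main} has a martingale solution, unique in law, for every $\mu\in M_F$. This holds in particular for \eqref{eq:sqrt}.
\end{corollary}

\begin{proof}
The case $\beta=1/\alpha$ is in \cite{M02}, and the case $1/\alpha<\beta<1$ is the main theorem of \cite{Ma}. Let $\frac12\le\beta<1/\alpha$. Then
\[
3(3\beta-1)-\alpha\beta(1+\beta)>3(3\beta-1)-2\beta(1+\beta)=(2\beta-1)(3-\beta)\ge0,
\]
so Theorem \ref{th:main} applies.
\end{proof}

For each fixed $\alpha$ the theorem also reaches below $\frac12$. For instance, if $\alpha=\frac53$, then $1/\alpha=\beta_{\rm sc}=0.6$, while uniqueness holds for $\beta>(11-\sqrt{76})/5\approx0.456$.

\section{Application II: Higher dimensions}\label{s:app2}

\begin{corollary}
Let $d\ge1$ and $\frac2{d+4}<\alpha-1<\frac2{d+1}$. Let $\beta_*$ be the smaller root of $d\alpha\beta(1+\beta)=(d+2)(3\beta-1)$. Then $\beta_*<\min\{1/\alpha,\beta_{\rm sc}\}$, and \eqref{eq:main} is well posed in law for $\beta_*<\beta<1/\alpha$.
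\end{corollary}

\begin{proof}
The first inequality in \eqref{eq:cond} holds exactly between the two roots. At $\beta=1/\alpha$ it reads $\gamma<2/(d+1)$, so it holds there. If $\beta_{\rm sc}<1/\alpha$, then at $\beta=\beta_{\rm sc}$ we have $s_c=1$. The inequality then reads $\gamma>2/(d+4)$, so it holds there too.
\end{proof}

For $d=2$ and $\alpha=\frac32$, both thresholds equal $\frac23$, while $\beta_*=(9-\sqrt{33})/6\approx0.543$.

\section{Some Preliminary Results}\label{s:prel}

We use the following standard random walk estimates, which hold uniformly in $\ell\le1$:
\begin{equation}\label{eq:rw}
P^\ell_t(i,j)\le C\ell^dt^{-d/2},\qquad\sum_k|P^\ell_t(i,k)-P^\ell_t(j,k)|\le C|i-j|t^{-1/2}.
\end{equation}
Moreover, for $t\le T$ and every $\eps>0$,
\begin{equation}\label{eq:psi}
\psi_t(i)^\eps\le C_\eps e^{-|i|},\qquad|\psi_t(i)-P_{T-t}\psi(i)|\le C\ell^2 .
\end{equation}

\begin{lemma}\label{l:mass}
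Every martingale solution satisfies $\E|X_t|\le|\mu|$. Consequently $\E\int_0^T\int u^pe^{-|x|}\,dx\,dt<\infty$.
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty$ with $0\le\phi\le1$ and $\phi=1$ near $0$. Put $\phi_R=\phi(\cdot/R)$ and $\tau_k=\inf\{t:|X_t|>k\}$. The stochastic integral in the equation for $\langle X,\phi_R\rangle$, stopped at $\tau_k$, is bounded below on $[0,t]$. It is therefore a supermartingale, and $\E\langle X_{t\wedge\tau_k},\phi_R\rangle\le|\mu|+CktR^{-2}$. Let $R\to\infty$ and then $k\to\infty$, using Fatou's lemma. The second claim follows from $u^p\le1+u$.
\end{proof}

For a bounded sequence $f=(f_k)_{k\ge0}$ put $[f]_k=f_k-f_0-k(f_1-f_0)$.

\begin{lemma}\label{l:sum}
Let $0\le\rho_0<\gamma<\rho_1$ and $K,B>0$. Suppose that
\[
|[f]_k|\le K\,\frac kN\,\min\Big\{\Big(\frac k{NB}\Big)^{\rho_0},\Big(\frac k{NB}\Big)^{\rho_1}\Big\},\qquad k\ge2 .
\]
Then $N^\alpha|\sum_kb_kf_k|\le CKB^{-\gamma}$, where $C$ depends only on $\alpha,\rho_0,\rho_1$.
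\end{lemma}

\begin{proof}
We have $\sum_kb_kf_k=\sum_{k\ge2}b_k[f]_k$. By \eqref{eq:b} it suffices to note that
\[
\sum_{k\ge1}k^{-1-\gamma}\min\{(k/M)^{\rho_0},(k/M)^{\rho_1}\}\le CM^{-\gamma}\qquad\text{for all }M>0.\qedhere
\]
\end{proof}

We also need a chain $(n_r,w_r,v_r)_{r\ge t}$ on $\mathcal N^3$, which we call the \emph{layered chain}. All particles perform independent random walks. At the site $j$, one particle of $n$, of $w$ or of $v$ is replaced by $k\ne1$ particles of the same layer at the respective rates
\[
b_kA(n_j),\qquad b_k[A(n_j+w_j)-A(n_j)],\qquad b_k[A(n_j+v_j)-A(n_j)].
\]
Here and below, $n_j,w_j,v_j$ denote the current occupation numbers at $j$.

\begin{lemma}\label{l:layer}
Each of $n$, $n+w$ and $n+v$ is a Markov chain with generator $\G^0$. Given the whole path of $n$, the processes $w$ and $v$ are independent, $|w_r|$ and $|v_r|$ are martingales, and
\[
\E[w_r(j)\mid n]=\sum_kw_t(k)P^\ell_{r-t}(k,j),
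\]
and likewise for $v$.
\end{lemma}

\begin{proof}
The first claim follows by adding the rates. The chain $n$ is autonomous. Given its path, $w$ and $v$ are two separate time-inhomogeneous chains. By \eqref{eq:A} their rates are at most linear in the number of particles. Their branching has mean zero, so their conditional means solve the discrete heat equation.
\end{proof}

\section{Proof of Theorem \ref{th:aux}}\label{s:pfaux}

Steps (I) and (II) concern Case (B). Let
\[
S=\{z:|\arg z|\le\vt\}\cup\{0\},\qquad D=\operatorname{conv}\big(\{1\}\cup\{|\zeta|\le\sin\vt\}\big).
\]
Let $\mathcal M$ be the set of real signed measures $\rho$ on $\mathcal N$ with $\sum_n(1+|n|)|\rho(n)|<\infty$. The generating function $\hat\rho(\zeta)=\sum_n\rho(n)\zeta^n$ is continuous on the compact space $D^\Lambda$. Fix $t$. For $r\ge t$, let $\rho_r\in\mathcal M$ be the image at time $r$, under the killed chain, of the measure $\rho$ placed at time $t$.

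\step{I} \emph{If $\rho\in\mathcal M$ and $\re\hat\rho\ge0$ on $D^\Lambda$, then $\re\hat\rho_T\ge0$ on $D^\Lambda$.}

\begin{proof}
We have $\partial_r\hat\rho_r(\zeta)=\sum_n\rho_r(n)\,\G_r\zeta^n$. This derivative is bounded uniformly in $(r,\zeta)$. It is continuous in $r$, because $|\G_r\zeta^n|$ is at most a constant times $|n|$ and the martingale $|n_r|$ is uniformly integrable on $[t,T]$. Hence $M(r)=\min_{D^\Lambda}\re\hat\rho_r$ is Lipschitz.

Let $M$ be differentiable at $r>t$, and let $\zeta$ be a minimum point at time $r$. Comparing with earlier times gives $M'(r)\ge\re\partial_r\hat\rho_r(\zeta)$. It is therefore enough to show that each part of the generator contributes a term with nonnegative real part at $\zeta$.

The random walks contribute the right derivative of $\eps\mapsto\hat\rho_r(\zeta+\eps\Delta_\ell\zeta)$ at $0$. Since $D$ is convex, $\zeta+\eps\Delta_\ell\zeta\in D^\Lambda$ for small $\eps>0$. So this term has nonnegative real part.

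Now fix a site $i$ and freeze the other coordinates of $\zeta$. Then $\hat\rho_r$ becomes a power series $\Phi(\xi)=\sum_kc_k\xi^k$ with $\sum(1+k)|c_k|<\infty$, and $\re\Phi$ attains its minimum over $D$ at $\xi=\zeta_i$. Branching and killing at $i$ contribute
\[
J_i=\sum_{k\ge1}c_kA(k)\big[\zeta_i^{k-1}(1-\zeta_i)^\alpha-q_r(i)\zeta_i^k\big].
\]
If $\zeta_i$ is an interior point of $D$, then $\Phi$ is constant and $J_i=0$.

Suppose that $\zeta_i\in\partial D$. For some $c>0$,
\[
A(k)=c\int_0^\infty(1-e^{-kz})\,e^{-n_*z}z^{-1-p}\,dz .
\]
With $g(z)=\Phi(\zeta_ie^{-z})-\Phi(\zeta_i)$ we obtain
\[
J_i=c\,\big(q_r(i)-\Xi(\zeta_i)\big)\,I,\qquad I=\int_0^\infty g(z)\,e^{-n_*z}z^{-1-p}\,dz .
\]
By Lemma \ref{l:D}(i), $\zeta_ie^{-z}\in D$ for $z\in S$, and so $\re g\ge0$ on $S$. The function $g$ is bounded and holomorphic, and $|g(z)|\le|z|\sum k|c_k|$. Lemma \ref{l:phase} shows that $I=0$ or $|\arg I|\le\frac\pi2-p\vt$. By Lemma \ref{l:D}(ii), either $\Xi(\zeta_i)=0$ or $|\arg(-\Xi(\zeta_i))|\le p\vt$. Since $q_r(i)\ge0$, it follows that $\re J_i\ge0$.
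\end{proof}

\step{II} \emph{Let $\rho,\rho'\in\mathcal M$ satisfy $|\hat\rho'|\le\re\hat\rho$ on $D^\Lambda$. Then, for $N$ large and $\theta\in[\frac34,\frac54]$,}
\begin{equation}\label{eq:harnack}
\Big|\sum_n\rho'(n)F^\theta_t(n)\Big|\le3\,\hat\rho(1-\psi_t/N).
\end{equation}

\begin{proof}
Let $N\ge2\|\psi\|_\infty/\cos\vt$. By Lemma \ref{l:D}(i), $1-\theta\psi/N\in D^\Lambda$ for all complex $\theta$ with $|\theta-1|<\frac12$. By Step (I), the holomorphic function
\[
U(\theta)=\sum_n\rho(n)F^\theta_t(n)=\hat\rho_T(1-\theta\psi/N)
\]
has nonnegative real part in this disc. It is real for real $\theta$, so Harnack's inequality gives $U(\theta)\le3U(1)$ on $[\frac34,\frac54]$. Step (I) applied to $\rho\pm\rho'$ shows that the left side of \eqref{eq:harnack} is at most $U(\theta)$.

It remains to compute $U(1)$. Since $\B_i$ multiplies $\zeta^n$ by $(1-\zeta_i)^\alpha$, the choice of $q_t$ gives $(\partial_t+\G_t)(1-\psi_t/N)^n=0$. Hence $F^1_t(n)=(1-\psi_t/N)^n$ and $U(1)=\hat\rho(1-\psi_t/N)$.
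\end{proof}

\step{III} \emph{Estimates \eqref{e1} and \eqref{e2} hold.}

\begin{proof}
In Case (A) there is no killing. Start the layered chain with $v_t=e_i$. By Lemma \ref{l:layer},
\[
|\nabla_iF_t(n)|\le\frac\theta N\,\E\sum_jv_T(j)\psi(j)=\frac\theta N\,\psi_t(i).
\]
This is \eqref{e1}. It implies \eqref{e2}, because $\lambda=0$.

In Case (B), $1-D\subset S$, so that for $\xi\in D$
\[
|1-\xi|\le\frac{\re(1-\xi)}{\cos\vt},\qquad|1-\xi|^s\le\frac{\re(1-\xi)^s}{\cos s\vt}.
\]
Estimate \eqref{e1} is \eqref{eq:harnack} with $\hat\rho'=\zeta^n(\zeta_i-1)$ and $\hat\rho=(1-\zeta_i)/\cos\vt$.

For \eqref{e2}, write $w=e_{j_1}+\dots+e_{j_k}$ and take $\hat\rho'=\zeta^n(1-\zeta^w)(1-\zeta_i)$. We have $|1-\zeta^w|\le2(\sum_l|1-\zeta_{j_l}|)^\lambda$. Using $x^\lambda y\le x^s+y^s$ and Jensen's inequality, we get $|\hat\rho'|\le\re\hat\rho$ with
\[
\hat\rho(\zeta)=\frac{2k^\lambda}{\cos s\vt}\Big[(1-\zeta_i)^s+\frac1k\sum_{l=1}^k(1-\zeta_{j_l})^s\Big].
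\]
Since $s>1$, this is the generating function of an element of $\mathcal M$. So \eqref{eq:harnack} gives $|\nabla_w\nabla_iF_t(n)|\le Ck^\lambda N^{-s}$, which is \eqref{e2}.
\end{proof}

From now on the two cases are treated together. Put
\begin{equation}\label{eq:h}
h_t(n,i)=N^\alpha\big[\B_iF_t(n)-q_t(i)F_t(n+e_i)\big],\qquad H=\sup_{t,n,i}|h_t(n,i)|.
\end{equation}
Then $H$ is finite, because $|F|\le1$. The branching and killing part of $\G_tF_t(n)$ equals $N^{-\alpha}\sum_iA(n_i)h_t(n-e_i,i)$. Let $\mathsf D(z)$ be the supremum of $N|\nabla_w\nabla_iF_t(n)|$ over $t,n,i$ and $|w|\le zN$.

\step{IV} \emph{We have $H\le C\delta^{\sigma(\lambda-\gamma)}$, and \eqref{e3} holds.}

\begin{proof}
Define a time scale and two mass scales by
\[
\tau=\delta^{2(\alpha-p)/(2-d\gamma)},\qquad m_0=\delta\tau^{d/2}=\delta^\sigma,\qquad m=\eps m_0 .
\]
The number $\eps\in(0,1)$ is chosen at the end of the proof, and until then no constant depends on it. Note that $\delta^{p-1}\tau=m_0^\gamma$ and $m\le\delta$. We take $N\ge2/m$.

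Start the layered chain at time $t$ from $(n,w,e_i)$, where $z=|w|/N\le m$. Let $\tau^*$ be the first time at which $|w_r|\ge mN$, or $T$ if that is earlier. Along the chain put
\[
Q_r=F_r(n+w+v)-F_r(n+w)-F_r(n+v)+F_r(n).
\]
Three of these four configurations evolve according to $\G^0$. The configuration $n+w+v$ branches at $j$ with the excess rate
\[
\kappa_j=A(n_j+w_j)+A(n_j+v_j)-A(n_j)-A(n_j+w_j+v_j).
\]
By \eqref{eq:A},
\begin{equation}\label{eq:kappa}
\begin{aligned}
0\le\kappa_j&\le\frac{v_j}{n_*}\big[A(n_j+w_j)-A(n_j)\big],\\
\kappa_j&\le N^\gamma\delta^{p-1}v_j\min\Big\{1,\frac{w_j}{n_*}\Big\}.
\end{aligned}
\end{equation}
Since $(\partial_r+\G^0)F=VF$, the drift of $Q$ is
\begin{multline*}
V(n)Q+\nabla_wV(n)\,\nabla_vF(n+w)+\nabla_vV(n)\,\nabla_wF(n+v)\\
+N^{-\alpha}\sum_j\kappa_j\,h(n+w+v-e_j,j).
\end{multline*}
By \eqref{eq:A} and \eqref{e1}, the second and third terms are bounded by $C\delta^{p-1}|w||v|/N^2$. Dynkin's formula, with the weight $\exp(-\int V(n))\le1$, gives
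\begin{equation}\label{eq:dyn}
N|Q_t|\le N\E|Q_{\tau^*}|+\frac{C\delta^{p-1}}N\,\E\int_t^T|w_r||v_r|\,dr+\frac H{N^\gamma}\,\E\int_t^{\tau^*}\sum_j\kappa_j\,dr .
\end{equation}

\emph{The first two terms.} At time $\tau^*$ we have $|Q|\le Cm^{\lambda-1}|w||v|/N^2$. If $|w|\ge mN$, this follows from \eqref{e2} by adding the particles of $v$ one at a time. If $\tau^*=T$, it follows from the product form of $F_T$. By Lemma \ref{l:layer}, the first term of \eqref{eq:dyn} is therefore at most $Czm^{\lambda-1}$, and the second is at most $Cz\delta^{p-1}$. Moreover $\delta^{p-1}\le m^{\lambda-1}$, because $m\le\delta\le1$ and $\lambda\le p$.

\emph{The last term, for $r\le t+\tau$.} By Lemma \ref{l:layer} and \eqref{eq:rw},
\[
\E w_r(j)/n_*\le Cz\delta^{-1}(r-t)^{-d/2}.
\]
The second bound in \eqref{eq:kappa}, conditional independence, and $\min\{1,y\}\le y^{\lambda'}$ show that these times contribute at most
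\[
CH\delta^{p-1}\int_0^\tau\Big(\frac z{\delta r^{d/2}}\Big)^{\lambda'}dr\le CHm_0^\gamma\Big(\frac z{m_0}\Big)^{\lambda'}=CH\eps^{\lambda'-\gamma}m^\gamma\Big(\frac zm\Big)^{\lambda'}.
\]
Here we used $d\lambda'<2$.

\emph{The last term, for $r>t+\tau$.} Let $R_r=\sum_j[A(n_j+w_j)-A(n_j)]$ and $\xi=1-1/(mN)$. The drift of $\xi^{|w_r|}$ is $R_r\xi^{|w_r|-1}(1-\xi)^\alpha$. Before $\tau^*$ this is at least $\frac14(mN)^{-\alpha}R_r$. Hence
\[
\E\int_t^{\tau^*}R_r\,dr\le4(mN)^\alpha(1-\xi^{zN})\le4(mN)^\gamma zN .
\]
Given the paths of $n$ and $w$, the mean of $v_r(j)$ is at most $C\ell^d\tau^{-d/2}$. By the first bound in \eqref{eq:kappa}, these times contribute at most
\[
CHzm^\gamma/m_0=CH\eps\,m^\gamma z/m .
\]

We now collect these bounds for $z\le m$, and use \eqref{e2} for $z>m$. For all $z>0$,
\begin{equation}\label{eq:Dz}
\mathsf D(z)\le C\big(m^\lambda+\eps^{\lambda'-\gamma}m^\gamma H\big)\min\big\{(z/m)^\lambda,(z/m)^{\lambda'}\big\}.
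\end{equation}
The sequence $f_k=F_t(n+ke_i)$ satisfies $|[f]_k|\le\frac kN\mathsf D(k/N)$. Lemma \ref{l:sum} and $N^\alpha q_t\le C$ therefore give
\[
H\le Cm^{\lambda-\gamma}+C\eps^{\lambda'-\gamma}H .
\]
Fix $\eps$ so small that the last coefficient is at most $\frac12$. Since $H<\infty$, we obtain $H\le Cm^{\lambda-\gamma}$. Substituting this into \eqref{eq:Dz} proves \eqref{e3}.
\end{proof}

\step{V} \emph{Estimate \eqref{e4} holds.}

\begin{proof}
Put $G_t(n,i)=N\nabla_iF_t(n)$, which is bounded by \eqref{e1}. Subtracting the equations for $F$ at $n+e_i$ and at $n$ gives
\[
(\partial_t+\G_t+\Delta_\ell)G_t(n,i)=-N^{-\gamma}\big[A(n_i+1)-A(n_i)\big]h_t(n,i),
\]
where $\G_t$ acts on $n$ and $\Delta_\ell$ acts on $i$. The right side is bounded by $\delta^{p-1}H\le C_\delta$. Hence, for $0<r\le T-t$,
\[
\Big|G_t(n,i)-\sum_kP^\ell_r(i,k)\,\E\big[e^{-\int_t^{t+r}V}G_{t+r}(n_{t+r},k)\big]\Big|\le C_\delta r .
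\]
We may assume that $0<|i-j|\le1$. If $|i-j|^{2/3}\le T-t$, take $r=|i-j|^{2/3}$ and use \eqref{eq:rw}. Otherwise take $r=T-t$, and use $G_T(n,k)=-\theta\psi(k)F_T(n)$ together with $|\psi_t(i)-\psi_t(j)|\le C|i-j|$.
\end{proof}

This completes the proof of Theorem \ref{th:aux}.

\section{Proof of Theorem \ref{th:main}}\label{s:pfmain}

Fix a martingale solution, times $0\le t_0<T$, a nonnegative $\psi\in C_c^\infty(\R^d)$, and $\theta\in[\frac34,\frac54]$. Let $F=F^\theta$ and let $h$ be given by \eqref{eq:h}. Put
\[
K_t=\iota\int_{t_0}^t\!\int u(r,x)^p\,P_{T-r}\psi(x)^\alpha\,dx\,dr,\qquad Z=e^{-\theta\langle X_T,\psi\rangle-K_T}.
\]
By Lemma \ref{l:mass}, $K_T<\infty$ almost surely. We shall approximate $\E[Z\mid\mathcal F_{t_0}]$ by functions of $X_{t_0}$ which do not depend on the solution.

Let $\varrho$ be a smooth probability density supported in the unit ball. Let $\chi_i$ be the convolution of the indicator of $i+[-\frac\ell2,\frac\ell2)^d$ with $\ell^{-d/3}\varrho(\ell^{-1/3}\cdot)$. Then $\sum_i\chi_i=1$ and $\int\chi_i=\ell^d$. Also $\chi_i(x)=0$ for $|x-i|>C\ell^{1/3}$. By Taylor's formula,
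\begin{equation}\label{eq:chi}
\sum_i\big|\Delta\chi_i(x)-(\Delta_\ell\chi(x))_i\big|\le C\ell^{2-4/3}.
\end{equation}
For a summable $y=(y_i)\ge0$, let $\mathbf n$ have independent Poisson coordinates with means $Ny_i$. Expectation with respect to such auxiliary variables is written $\mathbf E$. Define
\[
\Psi_t(y)=\mathbf EF_t(\mathbf n),\qquad Y_i(t)=\langle X_t,\chi_i\rangle .
\]
Then $\partial_i\Psi_t=N\,\mathbf E\nabla_iF_t(\mathbf n)$, which is bounded by \eqref{e1}. Finally, let
\[
\mathcal D_x\Psi(y)=\int_0^\infty\Big[\Psi(y+z\chi(x))-\Psi(y)-z\sum_i\chi_i(x)\partial_i\Psi(y)\Big]\nu(dz).
\]

\step{I} \emph{There are numbers $H_\delta\ge1$, independent of $\ell$ and $N$, with $\delta^pH_\delta\to0$ as $\delta\to0$, such that}
\begin{equation}\label{eq:dom}
|\mathcal D_x\Psi_t(y)|\le CH_\delta e^{-|x|},\qquad|h_t(n,i)|\le CH_\delta e^{-|i|}.
\end{equation}
\emph{Moreover, for fixed $\delta$, as $\ell\to0$ and $N\to\infty$,}
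\begin{equation}\label{eq:cons}
\sup_{t,x,y}\Big|\mathcal D_x\Psi_t(y)-\iota P_{T-t}\psi(x)^\alpha\Psi_t(y)-\sum_i\chi_i(x)\,\mathbf Eh_t(\mathbf n,i)\Big|\to0 .
\end{equation}

\begin{proof}
Let $j_1,j_2,\dots$ be independent sites with law $\chi(x)$, independent of $\mathbf n$. Put $f_k=\mathbf EF_t(\mathbf n+e_{j_1}+\dots+e_{j_k})$. The integrand defining $\mathcal D_x\Psi_t$ equals $\sum_{k\ge2}e^{-Nz}\frac{(Nz)^k}{k!}[f]_k$. By \eqref{eq:b},
\[
\mathcal D_x\Psi_t(y)=N^\alpha\sum_{k\ge2}b_k[f]_k=N^\alpha\sum_kb_kf_k .
\]
The quantity $\frac Nk|[f]_k|$ is at most $\mathsf D(k/N)$. By \eqref{e1} it is also at most $C\max\{\psi_t(j):\chi_j(x)>0\}$. For $\eps\in(0,1)$, interpolation and \eqref{eq:psi} give
\[
|[f]_k|\le C_\eps e^{-|x|}\,\frac kN\,\mathsf D(k/N)^{1-\eps}.
\]
Fix $\eps$ with $(1-\eps)\lambda'>\gamma$ and $\eps\lambda<s-s_c$. By \eqref{e2}, \eqref{e3} and Lemma \ref{l:sum} with $B=\delta^\sigma$, the first bound in \eqref{eq:dom} holds with
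\[
H_\delta=\delta^{\sigma((1-\eps)\lambda-\gamma)}.
\]
The bound for $h$ follows in the same way, using $N^\alpha q_t\le2\psi_t^\alpha$. By \eqref{eq:exp},
\[
\delta^pH_\delta=\delta^{\sigma(s-s_c-\eps\lambda)}\longrightarrow0 .
\]
This is where the inequality $s>s_c$ is needed.

For \eqref{eq:cons}, let $\chi_i(x)>0$ and put $f'_k=\mathbf EF_t(\mathbf n+ke_i)$. By \eqref{e4}, $|f_k-f'_k|\le C_\delta\ell^{2/9}k/N$. Together with \eqref{e3} this gives
\[
|[f-f']_k|\le C_\delta\,\frac kN\min\{\ell^{2/9},(k/N)^{\lambda'}\}.
\]
Lemma \ref{l:sum}, with $\rho_0=0$, now yields
\[
|\mathcal D_x\Psi_t(y)-N^\alpha\mathbf E\B_iF_t(\mathbf n)|\le C_\delta\,\ell^{\frac29(1-\gamma/\lambda')}.
\]
By \eqref{e1} and \eqref{eq:psi}, $N^\alpha q_t(i)\mathbf EF_t(\mathbf n+e_i)-\iota P_{T-t}\psi(x)^\alpha\Psi_t(y)$ also tends to zero uniformly.
\end{proof}

\step{II} \emph{The process
\[
e^{-K_t}\Psi_t(Y(t))-\int_{t_0}^te^{-K_r}\mathcal R_r\,dr,\qquad t_0\le t\le T,
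\]
is a martingale, where}
\[
\mathcal R_t=\partial_t\Psi_t+\sum_i\langle X_t,\Delta\chi_i\rangle\partial_i\Psi_t+\int u(t,x)^p\big[\mathcal D_x\Psi_t-\iota P_{T-t}\psi(x)^\alpha\Psi_t\big]dx
\]
\emph{and $\Psi_t$ and its derivatives are evaluated at $Y(t)$.}

\begin{proof}
First replace $\chi_i$ by $0$ for $|i|>k$. Then $\Psi$ is a bounded $C^{1,2}$ function of time and finitely many coordinates. A point $(x,z)$ of $\eta$ makes $Y$ jump by $u^\beta z\chi(x)$. By the scaling of $\nu$, It\^o's formula gives the stated expression, as a local martingale.

The first bound in \eqref{eq:dom} remains valid for the truncated $\chi$, with the same proof, if $e_{j_l}$ is read as $0$ when $|j_l|>k$. So the drift is bounded by a constant, independent of $k$, times $|X_t|+\int u^pe^{-|x|}dx$. This is integrable by Lemma \ref{l:mass}. Hence the local martingale is a martingale, and we can let $k\to\infty$ by dominated convergence.
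\end{proof}

\step{III} \emph{We have}
\begin{equation}\label{eq:approx}
\limsup_{\ell\to0}\ \limsup_{N\to\infty}\ \E\big|\E[Z\mid\mathcal F_{t_0}]-\Psi_{t_0}(Y(t_0))\big|\le C\delta^pH_\delta .
\end{equation}

\begin{proof}
Put $\bar u_i=Y_i/\ell^d$ and $\hat u_i=(\mathbf n_i+1)/(N\ell^d)$. The function $g(y)=a_\delta(y)/y$ extends to a bounded continuous function on $[0,\infty)$. We use $\partial_t\Psi_t=-\mathbf E\G_tF_t(\mathbf n)$ and the Poisson identity $\mathbf E[\mathbf n_if(\mathbf n-e_i)]=NY_i\,\mathbf Ef(\mathbf n)$. They give
\[
\partial_t\Psi_t=-\sum_i(\Delta_\ell Y)_i\,\partial_i\Psi_t-\sum_iY_i\,\mathbf E\big[g(\hat u_i)h_t(\mathbf n,i)\big].
\]
With $\bar h_i=\mathbf Eh_t(\mathbf n,i)$, we thus have $\mathcal R=\mathcal R^1+\dots+\mathcal R^4$, where
\begin{align*}
\mathcal R^1&=\sum_i\big\langle X_t,\Delta\chi_i-(\Delta_\ell\chi)_i\big\rangle\,\partial_i\Psi_t,\\
\mathcal R^2&=\int u^p\Big[\mathcal D_x\Psi_t-\iota P_{T-t}\psi(x)^\alpha\Psi_t-\sum_i\chi_i(x)\bar h_i\Big]dx,\\
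\mathcal R^3&=\sum_i\bar h_i\int\chi_i(x)\big[u(t,x)^p-a_\delta(\bar u_i)\big]dx,\\
\mathcal R^4&=\sum_iY_i\,\mathbf E\big[(g(\bar u_i)-g(\hat u_i))\,h_t(\mathbf n,i)\big].
\end{align*}
We estimate these terms in $L^1(dt\otimes\mathbb P)$, using Lemma \ref{l:mass}.

By \eqref{eq:chi}, $|\mathcal R^1|\le C\ell^{2/3}|X_t|$. By \eqref{eq:dom}, \eqref{eq:cons} and dominated convergence, $\mathcal R^2\to0$. As $N\to\infty$, $\hat u_i\to\bar u_i$ in probability. Since $h$ is bounded uniformly in $N$, dominated convergence gives $\mathcal R^4\to0$ for fixed $\ell$.

For $\mathcal R^3$, note that $0\le y^p-a_\delta(y)\le\delta^p$. By \eqref{eq:dom} and H\"older's inequality,
\[
|\mathcal R^3|\le CH_\delta\Big[\delta^p+\Big(\sum_i\int\chi_i|u-\bar u_i|\,dx\Big)^p\Big].
\]
The last sum is a seminorm of $u(t,\cdot)$ bounded by $2\|u(t,\cdot)\|_{L^1}$. As $\ell\to0$ it tends to zero on $C_c(\R^d)$, and therefore on $L^1(\R^d)$. So only the term $C\delta^pH_\delta$ remains in the limit.

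Finally, $\Psi_T(Y(T))=\exp(-\theta\sum_iY_i(T)\psi(i))$ converges boundedly to $e^{-\theta\langle X_T,\psi\rangle}$. Step (II) now gives \eqref{eq:approx}.
\end{proof}

\step{IV} \emph{Conclusion.}

\smallskip
Let $X$ and $X'$ be two solutions with initial measure $\mu$. We show by induction that their finite dimensional distributions agree. Suppose that they agree at finitely many times, the largest of which is $t_0$. Initially we take $t_0=0$. Let $W$ and $W'$ be the same bounded measurable function of the values of $X$ and of $X'$ at these times.

The variable $\Psi_{t_0}(Y(t_0))$ is a function of $X_{t_0}$ which does not depend on the solution. Apply \eqref{eq:approx} to both solutions and let $\delta\to0$. This gives
\begin{equation}\label{eq:eq}
\E\big[We^{-\theta\langle X_T,\psi\rangle-K_T}\big]=\E'\big[W'e^{-\theta\langle X'_T,\psi\rangle-K'_T}\big]
\end{equation}
for $\theta\in[\frac34,\frac54]$. Both sides are holomorphic in $\{\re\theta>0\}$, so \eqref{eq:eq} holds for all $\theta>0$.

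Since $\psi$ was arbitrary, we may replace it by $\eps\psi$ and take $\theta=1/\eps$. This leaves the first term in the exponent unchanged and multiplies $K_T$ and $K'_T$ by $\eps^\alpha$. Letting $\eps\to0$, we find
\[
\E\big[We^{-\langle X_T,\psi\rangle}\big]=\E'\big[W'e^{-\langle X'_T,\psi\rangle}\big]
\]
for all nonnegative $\psi\in C_c^\infty(\R^d)$. These functionals determine the law of a random finite measure, so the induction is complete. As the paths are c\`adl\`ag, $X$ and $X'$ have the same law.

For the Markov property, let $W$ be bounded and $\mathcal F_{t_0}$-measurable with $\E[W\mid X_{t_0}]=0$. Then \eqref{eq:approx} gives $\E[WZ]=0$. The same continuation in $\theta$ and the same limit yield $\E[We^{-\langle X_T,\psi\rangle}]=0$. Hence the conditional law of $X_T$ given $\mathcal F_{t_0}$ depends only on $X_{t_0}$. This proves Theorem \ref{th:main}.\qed

\appendix

\section{The region $D$}

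In both appendices, $0<p<1<\alpha<2$, $\alpha+p>2$ and $\vt=\pi/(\alpha+p)$. The sets $S$ and $D$ are as in Section \ref{s:pfaux}.

\begin{lemma}\label{l:D}
\begin{enumerate}[(i)]
\item We have $1-D\subset S$. If $z\in S$ and $|z|\le\cos\vt$, then $1-z\in D$. If $\zeta\in D$ and $z\in S$, then $\zeta e^{-z}\in D$.
\item If $\zeta\in\partial D\setminus\{1\}$, then $|\arg(-\Xi(\zeta))|\le p\vt$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The tangents from $1$ to the circle $|\zeta|=\sin\vt$ make the angle $\vt$ with the real axis. This gives the first claim. The second follows by convexity from $|1-e^{\ii\varphi}\cos\varphi|=|\sin\varphi|\le\sin\vt$ for $|\varphi|\le\vt$. The set $\{1\}\cup\{|\zeta|\le\sin\vt\}$ is closed under multiplication, and hence so is its convex hull $D$. The third claim follows because $e^{-z}=\lim_k(1-z/k)^k\in D$.

(ii) By symmetry, assume $\im\zeta\le0$. In the triangle with vertices $0,1,\zeta$, let $\varphi$ be the angle at $1$ and $\varsigma$ the angle at $\zeta$. Then $\arg(1-\zeta)=\varphi$, and $\zeta$ has argument $-(\pi-\varphi-\varsigma)$. So $-\Xi(\zeta)$ has argument $\gamma\varphi-\varsigma$. We show that $0\le\varsigma-\gamma\varphi\le p\vt$.

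On the straight part of $\partial D$ we have $\varphi=\vt$ and $\pi/2\le\varsigma\le\pi-\vt$. Therefore $0<\varsigma-\gamma\varphi\le\pi-\alpha\vt=p\vt$.

On the circular part we have $0\le\varsigma\le\pi/2$ and, by the law of sines, $\sin\varphi=\sin\vt\sin\varsigma$. Thus $\varphi\le\varsigma$ and $d\varphi/d\varsigma=\sin\vt\cos\varsigma/\cos\varphi\le1$. So $\varsigma-\gamma\varphi$ increases from $0$ to its value at the point of tangency, which is at most $p\vt$ by the previous case.
\end{proof}

\section{An inequality for functions with positive real part}

\begin{lemma}\label{l:phase}
Let $g$ be bounded and continuous on $S$ and holomorphic in its interior. Suppose that $\re g\ge0$ and that $g(z)=O(|z|)$ at $0$. Let $n_*\ge0$. Then $I=\int_0^\infty g(z)e^{-n_*z}z^{-1-p}\,dz$ satisfies
\[
|\im I|\le\cot(p\vt)\,\re I .
\]
\end{lemma}

\begin{proof}
Put $c=2\vt/\pi\in(0,1)$. The function $\tilde g(w)=g(w^c)$ is bounded and holomorphic in the right half-plane and continuous up to the boundary. Let $U(y)=\re\tilde g(\ii y)$. Then $0\le U(y)\le C\min\{1,|y|^c\}$. We claim that
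\[
\tilde g(w)=\frac1\pi\int_\R U(y)\Big[\frac1{w-\ii y}+\frac1{\ii y}\Big]dy .
\]
The integral converges absolutely and is holomorphic in $w$. Its real part is the Poisson integral of $U$, so the two sides differ by an imaginary constant. Both sides tend to $0$ as $w\downarrow0$, so this constant is zero.

For $w>0$ the bracket equals $\frac w{y^2+w^2}(1-\ii w/y)$. Substitute $z=w^c$ and put $\rho=pc\in(0,1)$. Then
\[
I=\frac c\pi\int_\R U(y)\int_0^\infty\Big(1-\frac{\ii w}y\Big)e^{-n_*w^c}\,M_y(dw)\,dy,\qquad M_y(dw)=\frac{w^{-\rho}\,dw}{y^2+w^2}.
\]
The function $w/|y|$ is increasing in $w$, and $e^{-n_*w^c}$ is nonincreasing. Chebyshev's integral inequality gives
\[
\int\frac w{|y|}\,e^{-n_*w^c}\,dM_y\le\frac{\int(w/|y|)\,dM_y}{\int dM_y}\int e^{-n_*w^c}\,dM_y .
\]
Since
\[
\int_0^\infty\frac{w^{1-\rho}}{1+w^2}\,dw=\frac\pi{2\sin(\pi\rho/2)},\qquad\int_0^\infty\frac{w^{-\rho}}{1+w^2}\,dw=\frac\pi{2\cos(\pi\rho/2)},
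\]
the quotient equals $\cot(\pi\rho/2)=\cot(p\vt)$. Integrating against $U(y)\,dy$ proves the lemma.
\end{proof}

\end{document}
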